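# IT IS UNDECIDABLE WHETHER A ONE-DEPENDENT HIDDEN MARKOV CHAIN IS A BLOCK-FACTOR

Claude

*Autonomous unpublished manuscript*

A finite list of rational matrices defines a stationary hidden Markov chain $\{X_i\}_{i\in\mathbb Z}$. We show that no algorithm can decide whether such a process is a block-factor, even when it is one-dependent and has 89 hidden states. The problem is also undecidable for two-valued finitely dependent processes.

**1. Introduction.** We begin with the three classes of processes that will be compared.

DEFINITION 1.1. A process $\{X_i\}_{i\in\mathbb Z}$ is *$m$-dependent* if, for every $n$, the families $\{X_i\}_{i\le n}$ and $\{X_i\}_{i>n+m}$ are independent. It is *finitely dependent* if this holds for some $m$.

DEFINITION 1.2. A process is a *$k$-block-factor* if it has the law of $\{h(Y_i,\dots,Y_{i+k-1})\}_{i\in\mathbb Z}$, where $h$ is measurable and the $Y_i$ are i.i.d. with values in any measurable space. It is a *block-factor* if this holds for some $k$.

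DEFINITION 1.3. Let $\mathcal A$ and $S$ be finite sets. Let $M_a$, $a\in\mathcal A$, be nonnegative $S\times S$ matrices whose sum $M$ is stochastic, and let $\nu$ be a probability vector with $\nu M=\nu$. The associated *hidden Markov chain* is the stationary process given by
$$\mathbf P[X_1\cdots X_n=w]=\nu M_w\mathbf 1,\qquad M_w:=M_{w_1}\cdots M_{w_n}.$$
It is *rational* if all entries of $\nu$ and the $M_a$ are rational.

Thus a hidden state moves from $s$ to $t$ and emits the letter $a$ with probability $M_a(s,t)$. These processes are exactly the functions of stationary finite-state Markov chains.

Block-factors are finitely dependent, and the problem of deciding when the converse holds goes back to Ibragimov and Linnik; see [12] for the history. Aaronson, Gilat, Keane and de Valk [2] found one-dependent processes that are not two-block-factors. Aaronson, Gilat and Keane [1] showed that five is the least number of states for which a Markov chain can be such an example. Burton, Goulet and Meester [7] gave a one-dependent process that is not a block-factor of any length, and Holroyd and Liggett [12] found proper colorings with this property.

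In the positive direction, Lyons and Steif [14] asked whether the determinantal process of a trigonometric polynomial of degree $m$ is an $(m+1)$-block-factor, and Broman [6] proved this for $m=1$. Many further two-block-factors appear in [5]. If the window is allowed to be random and finite, then every finite-valued stationary finitely dependent process on $\mathbb Z$ can be coded from an i.i.d. process; see [16].

One would like a criterion that sorts these examples, at least among processes with a finite description. For a rational hidden Markov chain, $m$-dependence can be tested by linear algebra. Our main result is that there is no test for being a block-factor.

THEOREM 1.4. *Consider rational one-dependent hidden Markov chains with 89 hidden states.*

(a) *No algorithm decides, from $\nu$ and the matrices $M_a$, whether the process is a block-factor. This remains true under the promise that the process is either a block-factor of a finite-valued i.i.d. process, or not a function of any finitely dependent Markov chain on any state space.*

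(b) *For those processes that are block-factors, the least possible $k$ is not bounded by any computable function of $\nu$ and the $M_a$.*

The second alternative in (a) excludes all block-factors, because $\{(Y_i,\dots,Y_{i+k-1})\}_{i\in\mathbb Z}$ is a $(k-1)$-dependent Markov chain.

THEOREM 1.5. *No algorithm decides whether a $\{0,1\}$-valued, finitely dependent, rational hidden Markov chain is a block-factor.*

On the other hand, an arbitrarily small loss of information removes every obstruction.

THEOREM 1.6. *Let $\{X_i\}_{i\in\mathbb Z}$ be a one-dependent hidden Markov chain and let $0<\varepsilon<1$. Replace each $X_i$ independently, with probability $\varepsilon$, by a new letter $*$. The resulting process is a block-factor of a finite-valued i.i.d. process.*

We use one outside result. An instance of the *infinite Post correspondence problem* is a list of pairs $(\alpha_1,\beta_1),\dots,(\alpha_N,\beta_N)$ of nonempty words over $\{1,2\}$. A *solution* is an infinite sequence $j_1j_2\cdots$ with $\alpha_{j_1}\alpha_{j_2}\cdots=\beta_{j_1}\beta_{j_2}\cdots$. Ruohonen [15] proved that no algorithm decides whether an instance has a solution; see also [10].

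Several ingredients of the proofs have antecedents. Encoding Post's problem by expansions of real numbers in a stochastic automaton is the method of [3, 4]. The undecidability of bounding the ratio of two weighted automata is studied in [8]. The corners and sides of a square give the standard matrix whose nonnegative rank exceeds its rank [9]. Invariant polyhedral cones were introduced for hidden Markov chains by Heller [11], and the greedy passage from a coloring to a set of markers is used, for example, in [13]. The two steps that connect these ideas with block-factors are Lemma 2.2 and Proposition 2.4.

**2. Proof of Theorem 1.4.** Fix an instance of the infinite Post correspondence problem. We will construct from it a process that is a block-factor if and only if there is no solution. Matrices act on row vectors from the right.

We first encode the instance in matrices. For a word $u=u_1\cdots u_n$ over $\{1,2\}$, put $[u]=\sum_i u_i4^{-i}$. Let $C_u$ be the stochastic matrix on the three states $<,=,>$ for which $<$ and $>$ are absorbing, and whose row at $=$ is
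$$([u],\ 4^{-n},\ 1-[u]-4^{-n}).$$
Then $C_uC_{u'}=C_{uu'}$. On the set $R=\{<,=,>\}^4$, which has 81 elements, define
$$A_j=C_{\alpha_j}\otimes C_{\beta_j}\otimes C_{\alpha_j}\otimes C_{\beta_j},\qquad 1\le j\le N.$$

Let $\iota$ be the point mass at $(=,=,=,=)$. Call $r\in R$ *decided* if none of its coordinates is $=$. Decided states are absorbing for every $A_j$. Let $l_i(r)$ be the indicator that the $i$th coordinate is $<$, and define the column vector
$$f=1+(l_1-l_2)(l_3-l_4)+I_{\{\text{not decided}\}}.$$
Its entries lie in $[0,3]$. For a word $y$ over $\{1,\dots,N\}$, write $\alpha_y$ and $\beta_y$ for the corresponding concatenations. The four coordinates are independent under $\iota A_y$, so

$$\iota A_yf=1+([\alpha_y]-[\beta_y])^2+\tau(y),\qquad 0<\tau(y)\le 4^{1-|y|},\tag{1}$$

where $\tau(y)$ is the probability of not being decided.

Add a letter $\#$, and put
$$A_\#=f\iota,\qquad B_\#=\begin{pmatrix}1&1\\0&1\end{pmatrix},\qquad B_1=\dots=B_N=\begin{pmatrix}1&0\\0&1\end{pmatrix}.$$
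We call $1,\dots,N,\#$ the *working letters*.

LEMMA 2.1. (a) *If there is a solution, then $\mathbf 1^TB_y\mathbf 1\le C\,\mathbf 1^TA_y\mathbf 1$ cannot hold with one constant $C$ for all nonempty working words $y$.*

(b) *If there is no solution, then there are $\delta\in(0,1]$ and a finite set $\Phi\subset[0,3]^R$ with the following property. The function $\phi(x)=\min_{g\in\Phi}xg$ satisfies $\phi(\iota)>0$ and, for all row vectors $x\ge0$,*

$$\phi(xA_j)\ge\phi(x)\quad(1\le j\le N),\qquad \phi(xA_\#)\ge(1+\delta)\phi(x).\tag{2}$$

PROOF. (a) By (1), $\iota A_uf\to1$ along the prefixes $u$ of a solution. For $y=(\#u)^n$,
$$\mathbf 1^TB_y\mathbf 1=n+2,\qquad \mathbf 1^TA_y\mathbf 1=(\mathbf 1^Tf)(\iota A_uf)^{n-1}.$$
Let first $|u|$ and then $n$ tend to infinity.

(b) Suppose that $\iota A_yf\to1$ along some sequence of words over $\{1,\dots,N\}$. Since $\tau>0$, their lengths tend to infinity, so a subsequence converges letter by letter to an infinite word. By (1), the two infinite concatenations belonging to this word are base 4 expansions of the same number. They use only the digits 1 and 2, so they coincide, and we have a solution.

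Hence there is $\delta\in(0,1]$ with $\iota A_yf\ge1+2\delta$ for all words $y$ over $\{1,\dots,N\}$. Let $f_0=fI_{\{\text{decided}\}}$, choose $n_1\ge1$ with $3\cdot4^{1-n_1}\le\delta$, and let
$$\Phi=\{A_yf:|y|<n_1\}\cup\{A_yf_0:|y|=n_1\},$$
with $y$ again a word over $\{1,\dots,N\}$. Then $\phi(\iota)\ge1+\delta$.

Entrywise we have $f\ge f_0$ and $A_if_0\ge f_0$ for $1\le i\le N$. So for $g\in\Phi$, the vector $A_jg$ dominates a member of $\Phi$, which gives the first inequality in (2). The second holds because $\phi(xA_\#)=(xf)\phi(\iota)$ and $f\in\Phi$. □

We now define the process. Consider the square with *corners* $\Lambda=\{-1,1\}^2$ and *center* $o=(0,0)$. A *side* is a pair $e=(i,\sigma)\in\{1,2\}\times\{-1,1\}$, and a corner $v$ lies on $e$ if $v_i=\sigma$. For $v\in\Lambda\cup\{o\}$, put
$$\gamma_e(v)=\frac{1+\sigma v_i}{4},\qquad \chi(v)=v_1v_2,\qquad \psi(e)=(-1)^i.$$
Thus $\gamma_e$ equals $1/2$ at the corners on $e$, zero at the other corners, and $1/4$ at the center. Moreover,

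$$\sum_e\gamma_e(v)=1,\qquad \sum_e\psi(e)\gamma_e(v)=0,\qquad \sum_{v\in\Lambda}\chi(v)\gamma_e(v)=0.\tag{3}$$

The hidden state space is $S=R\cup(\{1,2\}\times\Lambda)$, so $|S|=89$. Each state has a *label*, given by $\lambda(r)=o$ for $r\in R$ and $\lambda(q,v)=v$. Let $\nu$ be uniform on $S$. Let $A$ and $B$ be the sums of $A_a$ and $B_a$ over the working letters, and let $\theta=1/(178(N+3))$.

For a working letter $a$, define
$$M_a=\theta A_a\oplus\theta(B_a\otimes I_\Lambda),$$
where $I_\Lambda$ is the identity matrix. Working letters therefore preserve the label.

The remaining letters are called *restarts*. They are the pairs $(e,v)$ consisting of a side $e=(i,\sigma)$ and a label $v\in\Lambda\cup\{o\}$. Their matrices are
$$M_{(e,v)}(s,t)=\gamma_e(\lambda(s))\,c_e(s,t)\,I_{\{\lambda(t)=v\}},$$
where
$$c_e(s,t)=\frac1{89}-\begin{cases}\theta A(s,t),& s,t\in R,\\[2pt] \theta B(q,q')\,(1+2\sigma u'_i)/4,& s=(q,u),\ t=(q',u'),\\[2pt] 0,&\text{otherwise.}\end{cases}$$
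A restart reveals the new label. If the old label was a corner, it also reveals a side on which that corner lies. The choice of $\theta$ gives

$$\frac1{178}\le c_e(s,t)\le\frac3{178}.\tag{4}$$

For corners $u$ and $u'$, we have
$$\sum_e\gamma_e(u)\,2\sigma u_i'=u\cdot u',\qquad I_{\{u=u'\}}=\frac{1+u\cdot u'+\chi(u)\chi(u')}{4}.$$
Summing over all letters, we obtain

$$M\big((q,u),(q',u')\big)=\frac1{89}+\frac\theta4B(q,q')\chi(u)\chi(u'),\tag{5}$$

and all other entries of $M$ equal $1/89$. So $M$ is doubly stochastic, and we have defined a rational hidden Markov chain $\{X_i\}_{i\in\mathbb Z}$.

Let $\mathcal U$ be the space of row vectors that vanish on $R$ and have the form $x(q,v)=t_q\chi(v)$. Working letters map $\mathcal U$ into itself. Restarts map $\mathcal U$ to zero, by (3) and because $c_e((q,u),t)$ does not depend on $u$. Since $x\mathbf 1=0$ on $\mathcal U$, it follows that

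$$xM_w\mathbf 1=0\qquad\text{for all }x\in\mathcal U\text{ and all words }w.\tag{6}$$

By (5), we also have

$$xM-(x\mathbf 1)\nu\in\mathcal U\qquad\text{for all }x\in\mathbb R^S.\tag{7}$$

Hence $\nu M_wMM_{w'}\mathbf 1=(\nu M_w\mathbf 1)(\nu M_{w'}\mathbf 1)$ for all words $w,w'$. The process is therefore one-dependent.

*Case* 1. Assume that the instance has a solution. The obstruction comes from the fact that two different sides of a square share at most one corner.

LEMMA 2.2. *Let the $\sigma$-fields $\mathcal F^-$ and $\mathcal F^+$ be conditionally independent given $\mathcal F$, and let $H\in\mathcal F$. Let a label $V$ and a variable $\xi\in[-1,1]$ be $\mathcal F^-$-measurable. Let a side $Q$ and a variable $\eta\in[-1,1]$ be $\mathcal F^+$-measurable. Suppose that*
$$\mathbf E[\xi\mid\mathcal F]=\mathbf E[\eta\mid\mathcal F]=0,$$
*and that a.s. on $H$, either $V=o$ or $V$ lies on $Q$. Then for every corner $v$ and side $e$,*

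$$\big|\mathbf E[\xi\eta;\ V=v,\ Q=e,\ H]\big|\le\mathbf P[V=o,\ H].\tag{8}$$

PROOF. For all labels $u$ and sides $e'$, put
$$a_u=\mathbf E[\xi I_{\{V=u\}}\mid\mathcal F],\qquad p_u=\mathbf P[V=u\mid\mathcal F],$$
$$b_{e'}=\mathbf E[\eta I_{\{Q=e'\}}\mid\mathcal F],\qquad q_{e'}=\mathbf P[Q=e'\mid\mathcal F].$$
Then $|a_u|\le p_u$ and $|b_{e'}|\le q_{e'}$, and $\sum_ua_u=\sum_{e'}b_{e'}=0$. By conditional independence, $p_uq_{e'}=0$ a.s. on $H$ whenever $u$ is a corner not on $e'$. For the same reason, the expectation in (8) equals $\mathbf E[a_vb_e;H]$.

It suffices to show that $|a_vb_e|\le p_o$ a.s. on $H$. Suppose that $b_e\ne0$. Then $b_{e'}\ne0$ for another side $e'$, so $q_e$ and $q_{e'}$ are both positive. Every corner $u$ with $p_u>0$ then lies on both sides, so there is at most one such corner. Since the $a_u$ sum to zero, either $a_v=0$ or $a_v=-a_o$. In both cases $|a_vb_e|\le p_o$. □

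LEMMA 2.3. *If $\{X_i\}_{i\in\mathbb Z}$ is a function of a $k$-dependent Markov chain, with $k\ge1$, then every nonempty working word $y$ satisfies*

$$\theta^{2k}\,\mathbf 1^TB_y\mathbf 1\le8\,\mathbf 1^TA_y\mathbf 1.\tag{9}$$

PROOF. Write $X_i=h(Z_i)$, where $\{Z_i\}$ is the given chain, and let $n=|y|$. Let $\mathcal F^-$, $\mathcal F$ and $\mathcal F^+$ be generated by the $Z_i$ with $i\le0$, $1\le i\le n$ and $i>n$, respectively. Put $H=\{X_1\cdots X_n=y\}$.

Let $V$ be the label of the last restart at or before time 0, and let $Q$ be the side of the first restart after time $n$. Both exist a.s., since by (4) a restart has probability at least $1/2$ from every hidden state. Let $\xi=\chi(v)$ if $X_{-k}$ is a restart with label $v$. Let $\eta=\psi(e)$ if $X_{n+k+1}$ is a restart with side $e$. Both variables are zero otherwise.

All of these are functions of $\{X_i\}$, so their joint law may be computed from our own matrices. Working letters preserve the label, so on $H$ either $V=o$ or $V$ lies on $Q$. We claim also that

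$$\mathbf E[\xi\mid X_i,\ i>-k]=0,\qquad \mathbf E[\eta\mid X_i,\ i\le n+k]=0.\tag{10}$$

For a corner $v$, the vector $\sum_e\nu M_{(e,v)}$ is supported on the states $(q,v)$, where it equals
$$\frac1{89}\Big(1-\theta\sum_{q'}B(q',q)\Big).$$
This does not depend on $v$. Thus $\sum_{e,v}\chi(v)\nu M_{(e,v)}\in\mathcal U$, and (6) gives the first identity. Next, $\sum_tc_e(s,t)$ does not depend on $e$. So $\sum_{e,v}\psi(e)M_{(e,v)}\mathbf 1=0$ by (3), which gives the second.

In particular, $\xi$ and $\eta$ have mean zero. Each is independent of $\mathcal F$ by $k$-dependence, so Lemma 2.2 applies.

Fix a side $e$ and a corner $v$ on it, and consider the expectation in (8). On the event that a restart occurs in $(-k,0]$, the integrand is $\xi$ times a function of $\{X_i\}_{i>-k}$. This event contributes zero by (10). On the event that no restart occurs in $(-k,0]$ but one occurs in $(n,n+k]$, the integrand is $\eta$ times a function of $\{X_i\}_{i\le n+k}$. This event also contributes zero.

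What remains is $\chi(v)\psi(e)\mathbf P[G]$, where $G$ is the event that

- $X_{-k}$ is a restart with label $v$,
- all letters in $(-k,n+k]$ are working and $H$ occurs, and
- $X_{n+k+1}$ is a restart with side $e$.

Using (4), $\gamma_e(v)=1/2$ and the entrywise bound $B\ge I$, we get

$$\mathbf P[G]\ge\frac1{178}\cdot\theta^{n+2k}\,\mathbf 1^TB^kB_yB^k\mathbf 1\cdot\frac14\ge\frac{\theta^{n+2k}}{712}\,\mathbf 1^TB_y\mathbf 1.\tag{11}$$

Finally, $V$ is the label of the hidden state at time 0, so
$$\mathbf P[V=o,\ H]=\frac{\theta^n}{89}\,\mathbf 1^TA_y\mathbf 1.$$
Now (9) follows from (8). □

By Lemma 2.1(a), for every $k$ there is a word that violates (9). So in Case 1 the process is not a function of any finitely dependent Markov chain.

*Case* 2. Assume that the instance has no solution. We use the following sufficient condition, which is proved in Section 3. Its second part will be needed only for Theorem 1.5.

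PROPOSITION 2.4. *Consider a finite-dimensional real vector space with a linear functional $x\mapsto\langle x\rangle$, called mass. Let $\pi$ be a vector of mass one, and let $T_a$, $a\in\mathcal A$, be linear maps with $\sum_axT_a=\langle x\rangle\pi$ for all $x$. Suppose that we are given*

- *a polyhedral cone $\mathcal C$ whose nonzero elements have positive mass,*
- *an interior point $z$ of $\mathcal C$ of mass one,*
- *linear functionals $d_a$, nonnegative on $\mathcal C$, with $\sum_ad_a(x)=\langle x\rangle$,*

*and a number $\kappa>0$ such that*

$$xT_a-\kappa\,d_a(x)z\in\mathcal C\qquad\text{for all }x\in\mathcal C,\ a\in\mathcal A.\tag{12}$$

(a) *The numbers $\langle\pi T_w\rangle$ are the word probabilities of a block-factor of a finite-valued i.i.d. process.*

(b) *Put $xD_a=d_a(x)z$. There is a translation-equivariant rule of bounded range whose inputs are a finite-valued i.i.d. process and the indicator of an arbitrary set $J\subset\mathbb Z$, and whose output satisfies*
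$$\mathbf P[X_i=w_i,\dots,X_j=w_j]=\big\langle\pi^{(i-1)}T^{(i)}_{w_i}\cdots T^{(j)}_{w_j}\big\rangle.$$
*Here $(\pi^{(l)},T^{(l)}_a)$ is $(z,D_a)$ for $l\in J$ and $(\pi,T_a)$ otherwise.*

Take $\delta$ and $\phi$ from Lemma 2.1(b). For $x\in\mathbb R^S$, write $x_R$ for its restriction to $R$ and $x^\pm$ for its positive and negative parts. Let $\tilde{\mathcal C}$ be the set of $x$ such that
$$x_R\ge0,\qquad x(1,v)\ge-\frac{\delta\,\phi(x_R)}{400},\qquad x(2,v)\ge-\frac{\phi(x_R)}{400}\qquad(v\in\Lambda).$$
Since $\phi$ is a minimum of finitely many linear functions, $\tilde{\mathcal C}$ is a polyhedral cone. It contains all nonnegative vectors. For $x\in\tilde{\mathcal C}$,

$$x^-\mathbf 1\le\frac{8\cdot3}{400}\,x_R\mathbf 1\le\frac1{16}\,x_R\mathbf 1,\tag{13}$$

so $x\mathbf 1>0$ unless $x=0$. Let $z$ be the uniform distribution on $R$. It is an interior point of $\tilde{\mathcal C}$, since $\phi(z_R)\ge\phi(\iota)/81>0$.

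For each side $e$, put
$$d_{(e,o)}(x)=\sum_sx(s)\gamma_e(\lambda(s)),$$
and let $d_a=0$ for all other letters. By (3), these functionals sum to $x\mathbf 1$. We now check (12) for the matrices $M_a$ and the cone $\tilde{\mathcal C}$, with $\kappa=1/5$.

The letters $1,\dots,N$ preserve $\tilde{\mathcal C}$ by the first inequality in (2). The letter $\#$ preserves it by the second, because $(xM_\#)(1,v)=\theta x(1,v)$ and
$$(xM_\#)(2,v)=\theta\big(x(1,v)+x(2,v)\big)\ge-\frac{\theta(1+\delta)\phi(x_R)}{400}.$$

For a restart $(e,v)$, put $p=\sum_sx^+(s)\gamma_e(\lambda(s))$. By (13),
$$p\ge\tfrac14\,x_R\mathbf 1\ge4\,x^-\mathbf 1.$$
Hence $0\le d_{(e,o)}(x)\le p$. The vector $xM_{(e,v)}$ is supported on the states with label $v$, and by (4) its entries there are at least
$$\frac{p}{178}-\frac12\cdot\frac3{178}\,x^-\mathbf 1\ge\frac p{356}.$$
The entries of $\kappa z$ on $R$ equal $1/405$. So for every restart $a$, the vector $xM_a-\kappa d_a(x)z$ is nonnegative, and hence lies in $\tilde{\mathcal C}$.

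Now pass to the quotient $\mathbb R^S/\mathcal U$. The maps $M_a$, the mass $x\mathbf 1$ and the functionals $d_a$ all descend to it. The image of $\tilde{\mathcal C}$ is a polyhedral cone with the image of $z$ in its interior. By (7), the hypotheses of Proposition 2.4 hold, with $\pi$ the image of $\nu$. So in Case 2 the process is a block-factor of a finite-valued i.i.d. process.

The matrices are computable from the instance, so part (a) of the theorem follows from the two cases and Ruohonen's theorem.

For part (b), suppose that a computable bound exists, and compute its value $k\ge1$ for our process. If the instance has no solution, the process is a $k$-block-factor, and (9) holds for all $y$. If it has a solution, (9) fails for some $y$. A search through the working words therefore halts exactly when there is a solution.

By König's lemma, there is no solution exactly when, for some $n$, no word $y\in\{1,\dots,N\}^n$ has one of $\alpha_y,\beta_y$ as a prefix of the other. This too can be detected by a search. Running the two searches in parallel decides the infinite Post correspondence problem, a contradiction. □

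**3. Proof of Proposition 2.4.** It suffices to prove (b), since (a) is the case $J=\varnothing$. We will run a Markov chain on the generators of $\mathcal C$, and adjust it so that it forgets its state exactly at certain locally chosen sites.

Let $x_1,\dots,x_r$ be generators of $\mathcal C$ of mass one. As $z$ is interior, we can write $z=\sum_tz_tx_t$ with all $z_t>0$, and then $\sum_tz_t=1$. Choose an integer $\ell\ge2$ with $\varepsilon:=1/\ell\le\kappa/2$, and put
$$T'_a=\frac{T_a-\varepsilon D_a}{1-\varepsilon},\qquad \pi'=\frac{\pi-\varepsilon z}{1-\varepsilon}.$$
By (12), $x_sT'_a-\varepsilon d_a(x_s)z\in\mathcal C$. So there are $r\times r$ matrices $K_a$ with

$$x_sT'_a=\sum_tK_a(s,t)x_t,\qquad K_a(s,t)\ge\varepsilon\,d_a(x_s)z_t.\tag{14}$$

Their sum $K$ satisfies $\sum_tK(s,t)x_t=\pi'$ for every $s$. It is therefore stochastic, and its entries are positive. Let $\mu$ be its stationary distribution, and put $\Delta_n(s,t)=K^n(s,t)-\mu_t$. For $n\ge1$, both $\sum_tK^n(s,t)x_t$ and $\sum_t\mu_tx_t$ equal $\pi'$, so

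$$\sum_t\Delta_n(s,t)x_t=0.\tag{15}$$

Choose $n_0\ge1$ such that $|\Delta_n(s,t)|\le\varepsilon z_t$ for all $n>n_0$ and all $s,t$. For $n>n_0$ and $1\le s_0\le r$, define
$$K_a^{n,s_0}(s,t)=K_a(s,t)-d_a(x_s)\Delta_n(s_0,t).$$
These matrices are nonnegative by (14). By (15), they satisfy the same identity as $K_a$ in (14), and in particular their sum over $a$ is stochastic. Furthermore,

$$\Big(K^{n-1}\sum_aK_a^{n,s_0}\Big)(s_0,t)=K^n(s_0,t)-\Delta_n(s_0,t)=\mu_t.\tag{16}$$

Next we choose the sites. Let $\{U_i\}_{i\in\mathbb Z}$ be i.i.d. uniform on $\{1,\dots,\ell n_0\}$. Enlarge $\{U_{i-1},\dots,U_{i-n_0}\}$ to a set $\Sigma_i$ of exactly $n_0$ elements by adding the smallest unused values. Call $i$ a *reset* if $U_i\in\Sigma_i$ or $i\in J$. The event $U_i\in\Sigma_i$ has conditional probability $\varepsilon$ given $\{U_j\}_{j<i}$. These events are therefore independent, each with probability $\varepsilon$.

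For $u=1,\dots,\ell n_0$ in turn, declare $i$ to be a *marker* if $U_i=u$ and $[i-n_0,i+n_0]$ contains no reset and no marker from an earlier round. Resets and markers are called *cuts*. They have three properties.

- Each marker is at distance more than $n_0$ from every other cut. Only two markers $i<j$ from the same round need checking. For these, $U_i=U_j$ and $j$ is not a reset, so $j-i>n_0$.
- Every site is within distance $n_0$ of a cut, since otherwise it would have become a marker.
- Whether a site is a reset, a marker or neither depends only on the variables $U_j$ and the set $J$ within a fixed distance of it.

Given $\{U_i\}$, we want a process $\{(X_i,s_i)\}_{i\in\mathbb Z}$ with the following transition rule. Given its past, with $s_{i-1}=s$, the probability that $(X_i,s_i)=(a,t)$ is

- $d_a(x_s)z_t$, if $i$ is a reset;
- $K_a^{i-j,\,s_j}(s,t)$, if $i$ is a marker and $j$ is the preceding cut;
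- $K_a(s,t)$, otherwise.

Start this rule from any state at one cut. The state at the next cut has law $(z_t)$ if that cut is a reset, and by (16) it has law $\mu$ if that cut is a marker. Neither law depends on the starting state, and both have full support.

We may therefore generate the process in two stages. First sample the states at all cuts independently from these laws. Then, independently for each pair of consecutive cuts $j<i$, sample the letters in $(j,i]$ and the states in $(j,i)$ from their conditional law given $s_j$ and $s_i$.

Attach two further independent uniform variables to each site, and use those at the cuts for the two stages. Consecutive cuts are at most $2n_0+1$ apart, so this is a translation-equivariant rule of bounded range. Only finitely many distributions on finite sets are ever sampled, so the uniform variables can be replaced by finite-valued ones.

It remains to identify the law of the output. Let $(\tilde\pi^{(i)},\tilde T^{(i)}_a)$ be $(z,D_a)$ if $i$ is a reset, and $(\pi',T'_a)$ otherwise. By (14) and (15), each of the three transition rules gives
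$$\mathbf E\big[x_{s_i}I_{\{X_i=a\}}\mid \{U_l\}_{l\in\mathbb Z},\ \{(X_l,s_l)\}_{l<i}\big]=x_{s_{i-1}}\tilde T^{(i)}_a.$$
The sum of the right-hand side over $a$ is $\tilde\pi^{(i)}$. Iterating and taking masses, we obtain
$$\mathbf P\big[X_i=w_i,\dots,X_j=w_j\mid\{U_l\}\big]=\big\langle\tilde\pi^{(i-1)}\tilde T^{(i)}_{w_i}\cdots\tilde T^{(j)}_{w_j}\big\rangle.$$
The markers do not appear in this expression, and the resets are independent. For $l\notin J$, the mean of $\tilde T_a^{(l)}$ is $\varepsilon D_a+(1-\varepsilon)T'_a=T_a$, and the mean of $\tilde\pi^{(l)}$ is $\pi$. Taking expectations completes the proof. □

**4. Proof of Theorem 1.5.** We keep the notation of Section 2. The idea is to slow down the process so that its letters can be written in binary.

Let $L=|\mathcal A|+1$, and give the $j$th letter of $\mathcal A$ the codeword $1^j0^{L-j}$. Let $\{\zeta_i\}_{i\in\mathbb Z}$ be i.i.d. fair bits, and put
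$$\Gamma=\{i:\zeta_i=1,\ \zeta_{i+1}=\dots=\zeta_{i+L-1}=0\},\qquad J=\{i:\{i,i+L\}\not\subset\Gamma\}.$$
Distinct points of $\Gamma$ are at least $L$ apart. With $z$ uniform on $R$, define
$$D_{(e,o)}(s,t)=\gamma_e(\lambda(s))z(t),$$
and let $D_a=0$ for all other letters.

Given $\zeta$, run an independent hidden chain on each residue class modulo $L$. The letter $X_i$ and state $S_i$ are drawn from $S_{i-L}$ using the matrices $D_a$ if $i\in J$, and the matrices $M_a$ otherwise. This is well defined, because a.s. each class meets $J$ arbitrarily far to the left, and at those times the state is drawn afresh from $z$. Obtain a binary process $\{W_i\}_{i\in\mathbb Z}$ by writing the codeword of $X_i$ on $[i,i+L)$ for each $i\in\Gamma$, and zeros elsewhere.

The variable $W_i$ is a function of
$$\big(\{\zeta_j\}_{i-L<j<i+2L},\ \{(X_j,S_j)\}_{i-L<j\le i}\big).$$
These blocks form a stationary finite-state Markov chain with computable rational transition probabilities. A long enough run of zeros in $\zeta$ makes it forget its initial state. Its stationary law is therefore unique, and hence rational and computable.

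Each $D_a$ maps $\mathcal U$ to zero, and $\sum_aD_a=\mathbf 1z$. The argument following (7) then shows that $\{X_i\}_{i\le0}$ and $\{X_i\}_{i>3L}$ are conditionally independent given $\zeta$. Their conditional laws depend only on $\{\zeta_i\}_{i<2L}$ and $\{\zeta_i\}_{i>2L}$, respectively. It follows that $\{W_i\}$ is $4L$-dependent.

If the instance has no solution, apply Proposition 2.4(b) on each residue class, with the cone from Case 2. Since $J$ is a function of $\zeta$ of bounded range, $\{W_i\}$ is a block-factor.

Conversely, suppose that $\{W_i\}$ is a block-factor. Let $\tilde X_j=X_{jL}$ if $jL\in\Gamma$, and let $\tilde X_j$ be a blank otherwise. This can be read from $W_{jL-1},\dots,W_{jL+L-1}$. So $\{\tilde X_j\}$ is a function of a $k$-dependent Markov chain for some $k\ge1$.

We repeat the proof of Lemma 2.3 for $\{\tilde X_j\}$. A blank is counted as a restart with label $o$ and an arbitrary fixed side, except that $\eta=0$ at a blank. The hidden label after a blank is indeed $o$, and a working letter is never followed by a blank. So on $H$, it is still true that $V=o$ or $V$ lies on $Q$.

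The identities (10) hold conditionally on $\zeta$. For the first, $\xi=0$ if $-kL\in J$. Otherwise the preceding hidden state has conditional law $\nu$ or $z$, and $\sum_{e,v}\chi(v)xM_{(e,v)}\in\mathcal U$ for both $x=\nu$ and $x=z$. For the second, (3) also gives $\sum_e\psi(e)D_{(e,o)}\mathbf 1=0$. As before, we conclude that $\mathbf P[G]\le\mathbf P[V=o,\ H]$.

The events $\{jL\in\Gamma\}$ are independent, with probability $p=2^{-L}$. The bound (11) holds conditionally on $\zeta$ whenever they occur for all $-k\le j\le n+k+2$. The event $H$ requires them to occur for all $1\le j\le n+1$. Therefore
$$p^{n+2k+3}\,\frac{\theta^{n+2k}}{712}\,\mathbf 1^TB_y\mathbf 1\le p^{n+1}\theta^n\,\mathbf 1^TA_y\mathbf 1$$
for every working word $y$ of length $n\ge1$. By Lemma 2.1(a), the instance has no solution.

Thus $\{W_i\}$ is a block-factor exactly when the instance has no solution. □

**5. Proof of Theorem 1.6.** After deleting hidden states of probability zero, we may assume that $\nu$ is strictly positive. Let $\mathcal W$ be the span of the vectors $\nu M_w$, and let $\mathcal W_0$ consist of those $x\in\mathcal W$ with $xM_w\mathbf 1=0$ for all words $w$. Both spaces are invariant under every $M_a$. One-dependence says that $xM-(x\mathbf 1)\nu\in\mathcal W_0$ for all $x\in\mathcal W$.

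The nonnegative vectors of $\mathcal W$ form an invariant polyhedral cone, which has $\nu$ as an interior point relative to $\mathcal W$. Let $\mathcal C$ be its image in $\mathcal W/\mathcal W_0$, and let $\pi=z$ be the image of $\nu$. The erased process is represented by the maps
$$T_a=(1-\varepsilon)M_a,\qquad T_*=\varepsilon M,$$
and on the quotient $xT_*=\varepsilon(x\mathbf 1)z$. So Proposition 2.4 applies with $\kappa=\varepsilon$, $d_*(x)=x\mathbf 1$, and $d_a=0$ for $a\ne*$. □

Theorem 1.4 concerns windows of unrestricted length. It does not say whether being a $k$-block-factor is decidable for a fixed $k$, such as $k=2$. Nor does it answer the question of Lyons and Steif for $m\ge2$, since the construction uses no determinantal structure. It does show that an effective criterion for their processes could not extend to all finitely dependent hidden Markov chains.
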